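\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rg}{\R^d_\gamma}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Go}{\mathcal{G}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\No}{\mathcal{N}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\Hyp}{H^1_{\mathrm{hyp}}}
\newcommand{\Htr}{H^1_{\mathrm{hyp,tr}}}
\newcommand{\Htp}{H^1_{\mathrm{hyp,tr}_+}}
\newcommand{\Hz}{H^1_{\mathrm{hyp},0}}
\newcommand{\Habs}{H^1_{\mathrm{hyp,abs}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
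\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problemx}{Problem}
\newenvironment{problem}[1]{\renewcommand\theproblemx{#1}\problemx}{\endproblemx}
\numberwithin{equation}{section}

\title[The Kolmogorov equation without boundary regularity]{Well-posedness of the Kolmogorov-Fokker-Planck equation without boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the inflow problem for the stationary Kolmogorov equation, with spherical or Gaussian velocities and measurable diffusion coefficients, is well-posed on every bounded set of finite perimeter. No damping is needed, and the estimates depend on the set only through its width. This includes the Lipschitz case, which Valentini left open. The key step is a chain rule at the boundary that uses no trace inequality. When the boundary datum is prescribed through an extension, we obtain well-posedness on every bounded open set. We also solve the specular, diffuse and Maxwell reflection problems on Lipschitz domains, and show that the usual formulation of specular reflection with $C^1$ test functions can lose uniqueness on a $C^{1,1}$ domain. Finally, we characterise the Lipschitz domains on which functions with zero inflow trace can be approximated by smooth functions with zero inflow trace. They include all $C^1$, convex and polyhedral Lipschitz domains.
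\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Kolmogorov equation}

Let $d\ge2$, and let the velocity space $V$ be the sphere $\Sd$ or the Gaussian space $\Rg$. Given a bounded set $\Omega\subseteq\R^d$, we study
\begin{equation}\label{eq:kolm}
 cf+v\cdot\nabla_xf=-\nabla_v^*(A\nabla_vf)+S,\qquad (x,v)\in\D\coloneqq\Omega\times V.
\end{equation}
Here $c\ge0$ is a damping constant and $\nabla_v^*$ is the adjoint of $\nabla_v$ for the measure of $V$. The coefficient $A(x,v)$ is a measurable field of linear maps of the tangent space of $V$ at $v$, not necessarily symmetric, such that for some $\Lambda\ge1$
\[
 |A\xi|\le\Lambda|\xi|,\qquad A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2 .
\]
For $A=I$ the diffusion is the Ornstein--Uhlenbeck operator $\Delta_v-v\cdot\nabla_v$ on $\Rg$, or the Laplace--Beltrami operator on $\Sd$. The first case is the stationary kinetic Fokker-Planck equation. The second describes radiative transfer with forward-peaked scattering.

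Existence of weak solutions to boundary value problems for \eqref{eq:kolm} is a matter of Hilbert space duality, at least when $c>0$. Uniqueness is harder. It rests on the identity
\begin{equation}\label{eq:energy_intro}
 2\la v\cdot\nabla_xf,f\ra=\int_{\partial\Omega\times V}(n_x\cdot v)f^2,
\end{equation}
whose right-hand side is not controlled in absolute value by the energy of $f$ \cite{NV}. Earlier proofs of \eqref{eq:energy_intro} for weak solutions require either a regular boundary or a bounded solution. In particular, Valentini \cite{Val} established well-posedness for $A=I$ on $C^{1,1}$ domains when $V=\Rg$, and on $C^{1,1/3}$ domains when $V=\Sd$. She asked whether Lipschitz regularity is enough. We show that it is, and that much less is needed.

\subsection{Content and structure of the paper}

We prove the following.
\begin{itemize}
\item On every bounded set of finite perimeter, functions with a weak trace satisfy a renormalisation formula and Green's formula (Theorem \ref{th:green}). They also satisfy a Poincar\'e inequality in which only the width of the set appears (Theorem \ref{th:poincare}).
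\item On the same sets, the inflow problem is well-posed for all $c\ge0$ (Theorem \ref{th:inflow}). So is its time-dependent version, also in moving domains (Corollary \ref{cor:time}).
\item On every bounded open set, there is an intrinsic space of functions with zero inflow, which plays the role of $H^1_0$. The corresponding Dirichlet problem is well-posed (Theorem \ref{th:open}).
\item Reflection problems are well-posed on sets of finite perimeter for $c>0$, and on Lipschitz domains for $c=0$ (Theorem \ref{th:refl}). We use more test functions than \cite{Val} does. Some such change is unavoidable (Proposition \ref{prop:counter}).
\item On Lipschitz domains, every function of finite energy has a measurable trace (Theorem \ref{th:trace}). We use it to settle the density problem that arose in \cite{AM,BS} (Theorem \ref{th:density}).
\end{itemize}

Section \ref{sec:results} contains the problems, the statements and a comparison with earlier work. Section \ref{sec:renorm} is devoted to renormalisation and traces, and Section \ref{sec:apriori} to a priori estimates. We solve the inflow, reflection and density problems in Section \ref{sec:wp}, and treat arbitrary open sets in Section \ref{sec:open}. The example of non-uniqueness is in Appendix \ref{app}.

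\subsubsection{Notation}
We write $dv$ for the uniform probability measure on $\Sd$ or the standard Gaussian measure on $\R^d$, and $dz=dx\,dv$. We abbreviate
\[
 T\coloneqq v\cdot\nabla_x,\qquad \Ct\coloneqq C^1_c(\R^d\times V),\qquad X\coloneqq L^2(\Omega;H^1(V)).
\]
The symbol $\|\cdot\|$ is the $L^2(\D)$ norm, and $\|f\|_X^2=\|f\|^2+\|\nabla_vf\|^2$. The pairing between $X'=L^2(\Omega;H^{-1}(V))$ and $X$ is $\la\cdot,\cdot\ra$, and $L^2(\D)$ is identified with a dense subspace of $X'$.

The set $\Omega$ is always bounded, and $\ell$ denotes the width of a slab containing it. We choose coordinates in which $\Omega\subseteq\{0\le x_1\le\ell\}$. A \emph{Lipschitz set} is a bounded open set with Lipschitz boundary, and a \emph{Lipschitz domain} is a connected one.

If $\Omega$ has finite perimeter, then $\partial^*\Omega$ is its reduced boundary and $n_x$ its outer normal. We put
\[
 \Gamma\coloneqq\partial^*\Omega\times V,\quad \Gamma_\pm\coloneqq\{(x,v)\in\Gamma\mid\pm n_x\cdot v>0\},\quad d\sigma\coloneqq d\Hd\,dv,\quad d\mu\coloneqq|n_x\cdot v|\,d\sigma .
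\]
Lebesgue spaces on $\Gamma$ refer to $\mu$, and $\|\cdot\|_\pm$ is the norm of $L^2(\Gamma_\pm)$. From the theory of these sets \cite[Chapter 3]{AFP} we need only that $\Hd(\partial^*\Omega)<\infty$, so that $\mu$ is finite, and the Gauss--Green formula
\begin{equation}\label{eq:GG}
 \int_\D T\varphi\,dz=\int_\Gamma(n_x\cdot v)\varphi\,d\sigma,\qquad\varphi\in\Ct .
\end{equation}
Lipschitz sets have finite perimeter and satisfy $\Hd(\partial\Omega\setminus\partial^*\Omega)=0$.

\section{Results and background}\label{sec:results}

Everything below holds for both velocity spaces.

\subsection{The problems}

We start with two function spaces. The first comes from \cite{AAMN}. The second was introduced in \cite{Val} for Lipschitz domains.

\begin{definition}
For $\Omega$ open, $\Hyp(\D)$ is the space of $f\in X$ whose distributional derivative $Tf$ belongs to $X'$. Its norm is given by $\|f\|_\hyp^2=\|f\|_X^2+\|Tf\|_{X'}^2$.
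\end{definition}

\begin{definition}
For $\Omega$ of finite perimeter, $\Htr(\D)$ is the space of $f\in X$ for which there are an element of $X'$, denoted by $Tf$, and a \emph{trace} $f_\Gamma\in L^2(\Gamma)$ such that
\begin{equation}\label{eq:weaktrace}
 \la Tf,\varphi\ra+\int_\D f\,T\varphi\,dz=\int_\Gamma(n_x\cdot v)f_\Gamma\varphi\,d\sigma,\qquad\varphi\in\Ct .
\end{equation}
Its norm is given by $\|f\|_{\tr}^2=\|f\|_\hyp^2+\|f_\Gamma\|^2_{L^2(\Gamma)}$. We write $f_\pm$ for the restriction of $f_\Gamma$ to $\Gamma_\pm$, and $\Htp(\D)$ for the subspace where $f_-=0$.
\end{definition}

We check in Section \ref{sec:spaces} that $f$ determines $Tf$ and $f_\Gamma$. On either space we define operators with values in $X'$ by
\[
 \Lo_cf\coloneqq Tf+a_c(f,\cdot),\qquad \Lo_c^*h\coloneqq-Th+a_c(\cdot,h),
\]
where
\[
 a_c(f,h)\coloneqq\int_\D[A\nabla_vf\cdot\nabla_vh+cfh]\,dz .
\]

\begin{problem}{K\textsubscript{in}}[Inflow]\label{prob:in}
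Let $\Omega$ have finite perimeter, $S\in X'$ and $G\in L^2(\Gamma_-)$. Find $f\in X$ and $f_\Gamma\in L^2(\Gamma)$ such that $f_\Gamma=G$ on $\Gamma_-$ and
\[
 a_c(f,\varphi)-\int_\D f\,T\varphi\,dz+\int_\Gamma(n_x\cdot v)f_\Gamma\varphi\,d\sigma=\la S,\varphi\ra,\qquad\varphi\in\Ct .
\]
Equivalently, find $f\in\Htr(\D)$ with $\Lo_cf=S$ and $f_-=G$.
\end{problem}

For a Lipschitz domain and $A=I$, this is exactly the inflow problem of \cite{Val}. Finite perimeter is the natural limit of this formulation: a formula like \eqref{eq:GG}, with a locally finite measure on the right, forces $\nabla\mathbf 1_\Omega$ to be a measure.

For general open sets we express the boundary condition without mentioning the boundary. Let
\[
 \No\coloneqq\{\chi\in C^2(\R)\mid\chi'\text{ and }\chi''\text{ are bounded}\}.
\]
For $\chi\in\No$, $f\in\Hyp(\D)$ and $\varphi\in\Hyp(\D)\cap L^\infty(\D)$, set
\begin{equation}\label{eq:J}
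 J_\chi(f,\varphi)\coloneqq\la Tf,\chi'(f)\varphi\ra+\la T\varphi,\chi(f)\ra .
\end{equation}
When everything is smooth, this is the net outward flux of $\chi(f)\varphi$.

\begin{definition}\label{def:abs}
For $\Omega$ open, $\Habs(\D)$ is the set of $f\in\Hyp(\D)$ such that $J_\chi(f,\varphi)\ge0$ for every non-negative $\varphi\in\Hyp(\D)\cap L^\infty(\D)$ and every non-negative convex $\chi\in\No$ with $\chi(0)=0$.
\end{definition}

This definition involves neither $A$ nor $c$. It is not evident that it describes a vector space.

\begin{problem}{K\textsubscript{open}}[Inflow on an open set]\label{prob:open}
Let $\Omega$ be open, $S\in X'$ and $F\in\Hyp(\D)$. Find $f\in\Hyp(\D)$ with $\Lo_cf=S$ and $f-F\in\Habs(\D)$.
\end{problem}

We turn to reflection. A \emph{wall operator} is a positivity-preserving linear contraction $\Bo\colon L^2(\Gamma_+)\to L^2(\Gamma_-)$ with $\Bo1=1$ and $\Bo^*1=1$. The main examples are the following.
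\begin{itemize}
\item \textbf{Specular reflection:} $\Bo g(x,v)=g(x,R_xv)$, where $R_xv\coloneqq v-2(n_x\cdot v)n_x$.
\item \textbf{Diffuse reflection:} $\Bo g(x,v)$ is the average of $g(x,u)$ over $\{n_x\cdot u>0\}$ with respect to $(n_x\cdot u)\,du$.
\item \textbf{Maxwell reflection:} a convex combination of these two, with coefficients depending measurably on $x$.
\end{itemize}

\begin{problem}{K\textsubscript{wall}}[Reflection]\label{prob:wall}
Let $\Omega$ have finite perimeter, let $\Bo$ be a wall operator and $S\in X'$. Find $f\in X$ such that
\begin{equation}\label{eq:wall}
 a_c(f,\varphi)-\la T\varphi,f\ra=\la S,\varphi\ra
\end{equation}
for every $\varphi\in\Htr(\D)$ with $\varphi_+=\Bo^*\varphi_-$.
\end{problem}

The specular problem of \cite{Val} requires \eqref{eq:wall} only for those of the above test functions that belong to $\Ct$.

\subsection{Main results}

All our results follow from the first one.

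\begin{theorem}[Renormalisation and Green's formula]\label{th:green}
Let $\Omega$ be a bounded set of finite perimeter, and let $f,h\in\Htr(\D)$. If $\chi\in\No$, and $\varphi\in\Ct$ or $\varphi=1$, then
\begin{equation}\label{eq:renorm}
 \la Tf,\chi'(f)\varphi\ra+\int_\D\chi(f)\,T\varphi\,dz=\int_\Gamma(n_x\cdot v)\chi(f_\Gamma)\varphi\,d\sigma .
\end{equation}
Moreover,
\begin{equation}\label{eq:green}
 \la Tf,h\ra+\la Th,f\ra=\int_\Gamma(n_x\cdot v)f_\Gamma h_\Gamma\,d\sigma ,
\end{equation}
and consequently
\begin{equation}\label{eq:onesided}
 \big|\,\|f_\Gamma\|_+^2-\|f_\Gamma\|_-^2\,\big|\le\|f\|_\hyp^2 .
\end{equation}
\end{theorem}

\begin{theorem}[Poincar\'e inequality]\label{th:poincare}
Let $\Omega$ be a bounded set of finite perimeter. Every $f\in\Htr(\D)$ satisfies
\begin{equation}\label{eq:poincare}
 \|f\|_X\le C(d)\big(\|\nabla_vf\|+\ell\,\|Tf\|_{X'}+\sqrt\ell\,\|f_\Gamma\|_-\big).
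\end{equation}
\end{theorem}

The next two theorems are the main results of the paper.

\begin{theorem}[Well-posedness on sets of finite perimeter]\label{th:inflow}
Let $\Omega$ be a bounded set of finite perimeter, for instance a Lipschitz domain. For all $c\ge0$, $S\in X'$ and $G\in L^2(\Gamma_-)$, Problem \ref{prob:in} has exactly one solution, and
\begin{equation}\label{eq:inflow}
 \|f\|_{\tr}\le C(d,\Lambda,c,\ell)\big(\|S\|_{X'}+\|G\|_-\big).
\end{equation}
\end{theorem}

\begin{theorem}[Well-posedness on arbitrary open sets]\label{th:open}
Let $\Omega$ be any bounded open set. Then $\Habs(\D)$ is a closed linear subspace of $\Hyp(\D)$, and it equals $\Htp(\D)$ if $\Omega$ is Lipschitz. For all $c\ge0$, $S\in X'$ and $F\in\Hyp(\D)$, Problem \ref{prob:open} has exactly one solution, and
\[
 \|f\|_\hyp\le C(d,\Lambda,c,\ell)\big(\|S\|_{X'}+\|F\|_\hyp\big).
\]
\end{theorem}

We pass from the first to the second by means of a trace theorem. Let $L^0(\Gamma)$ be the space of real measurable functions on $\Gamma$, with the topology of convergence in $\mu$-measure.

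\begin{theorem}[Trace in measure]\label{th:trace}
Let $\Omega$ be a Lipschitz set. The map $f\mapsto f_\Gamma$ extends uniquely to a continuous linear map $\tr\colon\Hyp(\D)\to L^0(\Gamma)$. For $f\in\Hyp(\D)$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item Formula \eqref{eq:renorm} is valid for bounded $\chi\in\No$, with $\tr f$ in place of $f_\Gamma$.
\item If $f$ takes values in a closed interval, then $\tr f$ takes values in the same interval.
\item If $\tr f$ is square integrable on one of $\Gamma_-$ and $\Gamma_+$, then $f\in\Htr(\D)$.
\end{enumerate}
\end{theorem}

By (iii), on a Lipschitz set the solution of Theorem \ref{th:inflow} is unique among all distributional solutions $f\in X$ with $\tr f=G$ on $\Gamma_-$.

\begin{theorem}[Well-posedness with reflection]\label{th:refl}
Let $\Omega$ be a bounded set of finite perimeter, $\Bo$ a wall operator and $S\in X'$.
\begin{enumerate}[label=(\roman*)]
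\item If $c>0$, Problem \ref{prob:wall} has exactly one solution, and $\|f\|_X\le\max\{\Lambda,c^{-1}\}\|S\|_{X'}$. If $S$ is bounded, then $f\in\Htr(\D)$, $f_-=\Bo f_+$, and $|f|,|f_\Gamma|\le c^{-1}\|S\|_{L^\infty}$.
\item Let $\Omega$ be a Lipschitz domain, $c=0$ and $\la S,1\ra=0$. Then there is exactly one solution with $\int_\D f\,dz=0$, and $\|f\|_\hyp\le C(\Omega,\Lambda)\|S\|_{X'}$.
\item Let $\Omega$ be a Lipschitz set, $c\ge0$, and let $\Bo$ be specular reflection. Then $f$ is a solution if and only if $f\in\Hyp(\D)$, $\Lo_cf=S$ and $\tr f(x,v)=\tr f(x,R_xv)$ a.e.\ on $\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proposition}[$C^1$ test functions do not suffice]\label{prop:counter}
There is a bounded $C^{1,1}$ domain $\Omega\subseteq\R^2$ with the following property. For every $c>0$ there is a non-zero $f\in\Hyp(\D)$ that satisfies \eqref{eq:wall} with $S=0$ for all $\varphi\in\Ct$ such that $\varphi(x,v)=\varphi(x,R_xv)$ on $\Gamma$.
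\end{proposition}

Thus the uniqueness assertion in \cite[Theorem 2.11]{Val} needs either a smoother boundary or more test functions. The argument in \cite[Section 3.2]{Val} uses that specular $C^1$ functions have sufficiently many boundary values, and this is what fails in the example. Theorem \ref{th:refl}(iii) shows that Problem \ref{prob:wall} does express the intended boundary condition.

Our last result concerns approximation. For a closed set $K\subseteq\partial\Omega\times V$, let $\Ct_K\coloneqq C_c^\infty((\R^d\times V)\setminus K)$. Following \cite{AAMN}, let $\Hz(\D)$ be the closure in $\Hyp(\D)$ of the functions in $C_c^\infty(\R^d\times V)$ that vanish on $\Gamma_-$.

\begin{theorem}[Density]\label{th:density}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\Omega$ is a bounded set of finite perimeter, $C_c^\infty(\R^d\times V)$ is dense in $\Htr(\D)$.
\item If $\Omega$ is Lipschitz and $\mu(K\cap\Gamma_+)=0$, the closure of $\Ct_K$ in $\Htr(\D)$ consists of all $f$ with $f_\Gamma=0$ a.e.\ on $K\cap\Gamma$.
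\item If $\Omega$ is Lipschitz, then $\Hz(\D)=\Htp(\D)$ if and only if $\mu(\overline{\Gamma_-}\cap\Gamma_+)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The condition in (iii) holds when $x\mapsto n_x$ is continuous at almost every point of $\partial^*\Omega$. This covers $C^1$, convex and polyhedral Lipschitz domains. It fails if $\partial\Omega$ contains an open piece of the graph $x_d=\int_0^{x_1}(2\cdot\mathbf 1_E-1)$, where $E\subseteq\R$ and its complement both have positive measure in every interval. Indeed, for $|v_1|>|v_d|$ both signs of $n_x\cdot v$ then occur on sets of positive measure near every point of that piece. On a $C^1$ domain, (ii) also applies to the grazing set $K=\{n_x\cdot v=0\}$, which is $\mu$-null.
\end{remark}

\subsection{Review of the literature}

\subsubsection{Well-posedness}
The use of Lions' representation theorem for kinetic Fokker-Planck equations in domains goes back to Carrillo \cite{Car}. The variational theory in $\Hyp$ is due to Albritton, Armstrong, Mourrat and Novack \cite{AAMN}. Zhu \cite{Zhu} worked with pairs formed by a solution and its trace. He proved the renormalisation formula on $C^{1,1}$ domains, and on Lipschitz domains for bounded solutions. Avelin and Hou \cite{AH} treated the stationary problem with bounded velocities on $C^{1,1}$ domains. They also constructed Perron solutions on arbitrary bounded domains, which is a different notion from the finite-energy solutions of Theorem \ref{th:open}.

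The closest work is \cite{Val}. Its Theorems 2.7 and 2.9 give a one-sided trace estimate and well-posedness on $C^{1,\alpha}$ domains, with $\alpha=1$ for $\Rg$ and $\alpha=1/3$ for $\Sd$. Its Remark 4.3 lowers the second exponent to any $\alpha>1/4$. Its Theorem 2.8 is a Poincar\'e inequality on Lipschitz domains that are $C^1$ at one boundary point. The constants in these results depend on the domain. Theorems \ref{th:green}--\ref{th:inflow} contain the three results.

\subsubsection{Traces and density}
Silvestre \cite{Sil} proved a trace estimate with weight $\min\{|n_x\cdot v|,|n_x\cdot v|^p\}$ for $p=2$ on $C^{1,1}$ domains. Niebel and Valentini \cite{NV} showed that for $V=\Rg$ the estimate fails on every bounded $C^{1,1}$ domain when $p<2$. For $V=\Sd$ they showed that $C^{1,1/(p+1)}$ is the exact threshold. Hence, for spherical velocities, no weight of this family is available on all Lipschitz domains. Egger and Schlottbom \cite{ES} obtained a weighted estimate for $V=\Sd$ on intersections of balls of a fixed radius, which may have corners. Kim and Seo \cite{KS} developed a one-sided trace theory on $C^{1,1}$ domains. They identify a completion of smooth functions with the space of functions that have traces and satisfy Green's identity, which is the counterpart of Theorem \ref{th:density}(i) in their setting.

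Approximation by smooth functions vanishing near the grazing set was asserted by Armstrong and Mourrat \cite[Lemma 4.5]{AM}. Brunken and Smetana \cite{BS} found the proof incomplete, and the density of smooth functions vanishing on one side of the boundary is listed as open in \cite{ES}.

\subsubsection{The method}
We extend $f$ by zero and mollify in $x$, as in DiPerna--Lions theory \cite{DL}. This does not identify the trace $\tau$ of $\chi(f)$, but it yields a pointwise bound for it. We then apply the same bound to $f-k$ for every constant $k$, and obtain
\[
 |\tau-\chi(k)|\le\|\chi'\|_{L^\infty}|f_\Gamma-k| .
\]
Letting $k$ approach $f_\Gamma(x,v)$ gives $\tau=\chi(f_\Gamma)$.

Comparison with all constants is borrowed from Kruzhkov's theory of conservation laws \cite{Kru}, and Definition \ref{def:abs} is modelled on the entropy boundary conditions of \cite{BLN,Otto}. A chain rule for normal traces of bounded solutions of transport equations was proved by Ambrosio, Crippa and Maniglia \cite{ACM}. Measurable traces defined by renormalisation appear, for regular domains, in the work of Mischler \cite{Mis}. Our Poincar\'e inequality uses a bounded variant of the multiplier $x\cdot v$, which occurs in the comparison principle of \cite{Val}. The iteration for the reflection problem is a monotone variant of the one in \cite{Zhu,Val}. Density is deduced from Green's formula by duality, as for symmetric first-order systems \cite{LP}, and the exhaustion in Section \ref{sec:open} follows Wiener's approach to the Dirichlet problem.

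\section{Function setting and renormalisation}\label{sec:renorm}

\subsection{Function spaces}\label{sec:spaces}

Let $\Omega$ have finite perimeter. Suppose that $U\in X'$ and $g\in L^2(\Gamma)$ satisfy $\la U,\varphi\ra=\int_\Gamma(n_x\cdot v)g\varphi\,d\sigma$ for all $\varphi\in\Ct$. Take $\varphi=\phi(x)b(v)$ with $b$ fixed. As functionals of $\phi$, the left-hand side is an absolutely continuous measure, while the right-hand side is a measure carried by the Lebesgue-null set $\partial^*\Omega$. So both vanish. Letting $b$ run through a countable dense family gives $U=0$ and $g=0$.

Therefore $f$ determines $Tf$ and $f_\Gamma$ in \eqref{eq:weaktrace}. The map $f\mapsto(f,Tf,f_\Gamma)$ identifies $\Htr(\D)$ with a closed subspace of $X\times X'\times L^2(\Gamma)$, so it is a Hilbert space. By \eqref{eq:GG} it contains $\Ct$ and the constants, with their classical derivatives and traces.

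We shall use the following elementary facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
\item\label{F:comp} If $\theta\in C^1(\R)$ has bounded derivative, then $f\mapsto\theta(f)$ is continuous on $X$. If $g\in X\cap L^\infty$ and a uniformly bounded sequence $h_i$ converges strongly (resp.\ weakly) to $h$ in $X$, then $gh_i$ converges strongly (resp.\ weakly) to $gh$ in $X$. This follows from the chain and product rules and dominated convergence.
\item\label{F:cut} There are $\zeta_R\in C_c^\infty(V)$ with $0\le\zeta_R\le1$, $\zeta_R\to1$ pointwise and $|\nabla_v\zeta_R|\le1/R$. On the sphere we take $\zeta_R=1$. Multiplication by $\zeta_R$ tends strongly to the identity on $X$ and on $X'$.
\item\label{F:mult} Let $\psi\in C^1(\R^d\times V)$, with $\psi$, $\nabla_v\psi$ and $T\psi$ bounded on $\overline\Omega\times V$. Multiplication by $\psi$ is bounded on $\Htr(\D)$ and on $\Hyp(\D)$. We have $T(\psi f)=\psi Tf+fT\psi$ and, in the first space, $(\psi f)_\Gamma=\psi f_\Gamma$. To see this, test with $\psi\varphi$.
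\item\label{F:sym} The substitution $v\mapsto-v$ exchanges $\Gamma_+$ and $\Gamma_-$. It turns $\Lo_c^*$ into the operator $\Lo_c$ with coefficient $A(x,-v)^{\mathsf T}$. So each statement on $\Lo_c$ has a counterpart for $\Lo_c^*$.
\end{enumerate}
We also fix two sequences of bounded functions in $\No$:
\begin{equation}\label{eq:trunc}
 \chi_k(t)\coloneqq\frac{t^2}{1+t^2/k^2},\qquad\theta_k(t)\coloneqq k\arctan(t/k).
\end{equation}
As $k\to\infty$ we have $\chi_k(t)\uparrow t^2$ and $\chi_k''\to2$, while $\chi_k'(0)=0$ and $|\chi_k''|\le2$. Hence
\begin{equation}\label{eq:chik}
 \|\chi_k'(f)\|_X\le2\|f\|_X\qquad\text{and}\qquad\chi_k'(f)\to2f\ \text{ in }X .
\end{equation}
Similarly $\theta_k(t)\to t$ and $\theta_k'\to1$, with $0\le\theta_k'\le1$ and $|\theta_k''|\le1/k$.

\subsection{Renormalisation formula}

\begin{lemma}\label{lem:flux}
Let $\Omega$ have finite perimeter, $u\in\Htr(\D)$, and $\beta\in\No$ with $\beta(0)=0$. For every $\varphi\in\Ct$,
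\[
 \Big|\la Tu,\beta'(u)\varphi\ra+\int_\D\beta(u)\,T\varphi\,dz\Big|\le\|\beta'\|_{L^\infty}\int_\Gamma|u_\Gamma|\,|\varphi|\,d\mu .
\]
\end{lemma}

\begin{proof}
Extend $u$ and $U\coloneqq Tu$ by zero to elements of $L^2(\R^d;H^1(V))$ and $L^2(\R^d;H^{-1}(V))$. In this proof, pairings and unlabelled integrals are over $\R^d\times V$. Let $\rho_\eps$ be an even non-negative mollifier in $x$. Put $u_\eps=\rho_\eps*u$, $U_\eps=\rho_\eps*U$ and
\[
 m_\eps(x,v)\coloneqq\int_{\partial^*\Omega}\rho_\eps(x-y)\,(n_y\cdot v)\,u_\Gamma(y,v)\,d\Hd(y).
\]
By the Cauchy--Schwarz inequality, $m_\eps$ and $Tu_\eps$ belong to $L^2_{\mathrm{loc}}(\R^d\times V)$. For $\phi\in\Ct$, we test \eqref{eq:weaktrace} with $\rho_\eps*\phi$. Convolution in $x$ commutes with $T$, so
\begin{equation}\label{eq:moll}
 \la U_\eps,\phi\ra-\int(Tu_\eps)\,\phi\,dz=\int m_\eps\phi\,dz .
\end{equation}
Since $\varphi$ has compact support, \eqref{eq:moll} extends by density to $\phi=h\varphi$ for any $h\in L^2_{\mathrm{loc}}(\R^d;H^1(V))$. We take $h=\beta'(u_\eps)$. For almost every $v$ the function $u_\eps(\cdot,v)$ is smooth, so we may use the classical chain rule and integrate by parts in $x$. This gives
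\[
 \la U_\eps,\beta'(u_\eps)\varphi\ra+\int\beta(u_\eps)\,T\varphi\,dz=\int m_\eps\,\beta'(u_\eps)\varphi\,dz .
\]
By Fubini's theorem, the modulus of the right-hand side is at most
\[
 \|\beta'\|_{L^\infty}\int_\Gamma|u_\Gamma|\,(\rho_\eps*|\varphi|)\,d\mu,
\]
and $\rho_\eps*|\varphi|\to|\varphi|$ uniformly. On the left, $U_\eps\to U$ in $L^2(\R^d;H^{-1}(V))$ and $u_\eps\to u$ in $L^2(\R^d;H^1(V))$. By \ref{F:comp}, applied on a large ball, the left-hand side tends to $\la U,\beta'(u)\varphi\ra+\int\beta(u)T\varphi\,dz$. Both $U$ and $\beta(u)$ vanish for $x\notin\Omega$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:green}]
\emph{Step 1.} For $\varphi\in\Ct$, let $N(\varphi)$ be the left-hand side of \eqref{eq:renorm}, and let $L=\|\chi'\|_{L^\infty}$. Given $k\in\R$, apply Lemma \ref{lem:flux} to
\[
 u=f-k,\qquad\beta(t)=\chi(t+k)-\chi(k).
\]
Here $Tu=Tf$ and $u_\Gamma=f_\Gamma-k$. Using \eqref{eq:GG} for the constant $\chi(k)$, we obtain
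\begin{equation}\label{eq:kruzhkov}
 \Big|N(\varphi)-\chi(k)\int_\Gamma(n_x\cdot v)\varphi\,d\sigma\Big|\le L\int_\Gamma|f_\Gamma-k|\,|\varphi|\,d\mu,\qquad\varphi\in\Ct .
\end{equation}
The case $k=0$ shows that $N$ is a finite signed measure, absolutely continuous with respect to $\mu$. So there is $\tau\in L^1(\Gamma)$ such that $N(\varphi)=\int_\Gamma(n_x\cdot v)\tau\varphi\,d\sigma$. Inequality \eqref{eq:kruzhkov} now extends to all bounded Borel $\varphi$, and therefore
\[
 |\tau-\chi(k)|\le L|f_\Gamma-k|\qquad\mu\text{-a.e.}
\]
Outside a single null set this holds for all rational $k$. At each remaining point we let $k\to f_\Gamma(x,v)$ and find $\tau=\chi(f_\Gamma)$. This proves \eqref{eq:renorm} for $\varphi\in\Ct$.

\emph{Step 2.} Take $\varphi=\phi(x)\zeta_R(v)$ with $\phi=1$ near $\overline\Omega$. Then $T\varphi=0$ on $\D$, and letting $R\to\infty$ gives \eqref{eq:renorm} for $\varphi=1$. Now choose $\chi=\chi_k$ and let $k\to\infty$. By \eqref{eq:chik},
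\[
 2\la Tf,f\ra=\|f_\Gamma\|_+^2-\|f_\Gamma\|_-^2 .
\]
This implies \eqref{eq:onesided}, and \eqref{eq:green} follows by polarisation.
\end{proof}

\subsection{Traces on Lipschitz sets}

The following density result is known; see \cite[Proposition 2.2 and Section 6]{AAMN} and \cite[Theorem 2]{ES}. We recall the argument.

\begin{lemma}\label{lem:smooth}
If $\Omega$ is a Lipschitz set, then $C_c^\infty(\R^d\times V)$ is dense in $\Hyp(\D)$.
\end{lemma}

\begin{proof}
By \ref{F:cut} we may assume that $f$ has compact support in $v$. We can then use a partition of unity in $x$. The interior piece is mollified in $x$. Each other piece is supported in a chart where $\Omega$ is a Lipschitz epigraph in some direction $e$. There we set $f_\eps(x,v)=(\rho_\eps*f)(x+\lambda\eps e,v)$, with $\lambda$ so large that the convolution stays away from the graph. Then $Tf_\eps$ is obtained from $Tf$ by the same operation, so $f_\eps\to f$ in $\Hyp(\D)$. Finally, $f_\eps$ is a limit in $H^1(\R^d;H^1(V))$ of functions in $C_c^\infty(\R^d\times V)$ whose velocity supports lie in a fixed compact set. This convergence implies convergence in $\Hyp(\D)$.
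\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trace}]
Given $\delta>0$, choose $\varphi_\delta\in\Ct$ with $\|\varphi_\delta-\sgn(n_x\cdot v)\|_{L^1(\Gamma)}\le\delta$. Recall that $0\le\chi_1(t)\le\min\{1,t^2\}$. For $f\in\Htr(\D)$, formulas \eqref{eq:renorm} and \eqref{eq:chik} give
\[
 \int_\Gamma\frac{f_\Gamma^2}{1+f_\Gamma^2}\,d\mu\le\delta+\int_\Gamma(n_x\cdot v)\chi_1(f_\Gamma)\varphi_\delta\,d\sigma\le\delta+C_\delta\|f\|_\hyp^2 .
\]
Thus $f_\Gamma\to0$ in measure when $\|f\|_\hyp\to0$. The space $L^0(\Gamma)$ is a complete metrisable topological vector space, and $\Htr(\D)$ is dense in $\Hyp(\D)$ by Lemma \ref{lem:smooth}. Hence the extension $\tr$ exists and is unique.

Statement (i) follows by approximation, using \ref{F:comp} in $\D$ and bounded convergence on $\Gamma$.

For (ii), take a bounded non-negative $\chi\in\No$ whose zero set is the given interval. The left-hand side of \eqref{eq:renorm} is zero for every $\varphi\in\Ct$, so $\chi(\tr f)=0$.

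For (iii), we use (i) with $\chi=\chi_k$ and $\varphi=1$. By \eqref{eq:chik},
\[
 \Big|\int_{\Gamma_+}\chi_k(\tr f)\,d\mu-\int_{\Gamma_-}\chi_k(\tr f)\,d\mu\Big|\le\|f\|_\hyp^2 .
\]
Monotone convergence shows that $\tr f\in L^2(\Gamma)$. We then use (i) with $\chi=\theta_k$ and $\varphi\in\Ct$. Since $\theta_k'(f)\varphi\to\varphi$ in $X$ and $|\theta_k(t)|\le|t|$, the limit $k\to\infty$ is \eqref{eq:weaktrace}.
\end{proof}

In Section \ref{sec:open} we shall need the sign of the flux \eqref{eq:J} for non-smooth $\varphi$.

\begin{lemma}\label{lem:sign}
Let $\Omega$ be a Lipschitz set and $f\in\Hyp(\D)$. Let $\varphi\in\Hyp(\D)\cap L^\infty(\D)$ and $\chi\in\No$ be non-negative.
\begin{enumerate}[label=(\roman*)]
\item If $\chi(\tr f)=0$ on $\Gamma_-$, then $J_\chi(f,\varphi)\ge0$.
\item If $\tr\varphi=0$ on $\Gamma_+$, then $J_\chi(f,\varphi)\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
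Suppose first that $\chi$ is bounded. Let $M=\|\varphi\|_{L^\infty}$, so that $0\le\tr\varphi\le M$. Choose a bounded $\theta\in\No$ with $\theta(t)=t$ for $|t|\le M+1$, and choose $\varphi_i\in\Ct$ converging to $\varphi$ in $\Hyp(\D)$. Theorem \ref{th:trace}(i), with the test function $\theta(\varphi_i)\in\Ct$, reads
\[
 \la Tf,\chi'(f)\theta(\varphi_i)\ra+\la T\varphi_i,\chi(f)\theta'(\varphi_i)\ra=\int_\Gamma(n_x\cdot v)\chi(\tr f)\theta(\varphi_i)\,d\sigma .
\]
By \ref{F:comp} and the continuity of $\tr$, the limit is
\[
 J_\chi(f,\varphi)=\int_\Gamma(n_x\cdot v)\chi(\tr f)\tr\varphi\,d\sigma ,
\]
and both claims follow.

For general $\chi$, apply this to the bounded functions $\theta_k\circ\chi$. They are non-negative and have the same zeros as $\chi$. They converge to $\chi$ pointwise together with their first two derivatives, and these derivatives are uniformly bounded. Hence $J_{\theta_k\circ\chi}(f,\varphi)\to J_\chi(f,\varphi)$ by dominated convergence.
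\end{proof}

\section{A priori estimates and comparison principle}\label{sec:apriori}

\subsection{Poincar\'e inequality}

Define
\begin{equation}\label{eq:psi}
 \psi(x,v)\coloneqq\frac\ell2-\frac{x_1v_1}{1+v_1^2},\qquad w(v)\coloneqq-T\psi=\frac{v_1^2}{1+v_1^2}.
\end{equation}
On $\overline\Omega\times V$ we have $0\le\psi\le\ell$ and $|\nabla_v\psi|\le\ell$. Hence $\|\psi f\|_X\le2\ell\|f\|_X$.

\begin{proof}[Proof of Theorem \ref{th:poincare}]
By \ref{F:mult} we may take $h=\psi f$ in \eqref{eq:green}. The contribution of $\Gamma_+$ is non-negative, so with $b=\|f_\Gamma\|_-$ we get
\begin{equation}\label{eq:weighted}
 \int_\D wf^2\,dz\le2\la Tf,\psi f\ra+\ell b^2 .
\end{equation}
Let $g\in H^1(V)$ have mean $\bar g$. The Poincar\'e inequality on $V$ states that $\|g-\bar g\|_{L^2(V)}\le\|\nabla_vg\|_{L^2(V)}$. Since $0\le w\le1$,
\[
 |\bar g|\Big(\int_Vw\,dv\Big)^{1/2}\le\|\sqrt w\,g\|_{L^2(V)}+\|\nabla_vg\|_{L^2(V)} .
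\]
We apply both inequalities to $g=f(x,\cdot)$, integrate in $x$ and use \eqref{eq:weighted}. The result is
\[
 \|f\|_X^2\le C(d)\big(\|\nabla_vf\|^2+\ell\|Tf\|_{X'}\|f\|_X+\ell b^2\big),
\]
and Young's inequality gives \eqref{eq:poincare}.
\end{proof}

\subsection{Energy estimate}

The same computation will serve for all three problems.

\begin{lemma}\label{lem:energy}
Let $f$ belong to $\Htr(\D)$ or to $\Hyp(\D)$. Suppose that, for some $b,P\ge0$,
\[
 2\la Tf,f\ra\ge-b^2\qquad\text{and}\qquad\|f\|_X\le P\big(\|\nabla_vf\|+\|Tf\|_{X'}+b\big).
\]
Then $\|f\|_\hyp\le C(P,\Lambda,\bar c)\,(\|\Lo_cf\|_{X'}+b)$ whenever $0\le c\le\bar c$.
\end{lemma}

\begin{proof}
Let $S=\Lo_cf$ and $E=a_c(f,f)^{1/2}$. The first assumption gives $E^2\le\|S\|_{X'}\|f\|_X+b^2/2$. Moreover,
\[
 \|\nabla_vf\|\le\Lambda^{1/2}E,\qquad\|Tf\|_{X'}=\|S-a_c(f,\cdot)\|_{X'}\le\|S\|_{X'}+(\Lambda^{3/2}+c^{1/2})E .
\]
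The second assumption now yields $\|f\|_\hyp\le C(\|S\|_{X'}+b+\|S\|_{X'}^{1/2}\|f\|_X^{1/2})$. The last term is absorbed by Young's inequality.
\end{proof}

\subsection{Comparison principle}

We write $U\le0$ for $U\in X'$ if $\la U,h\ra\le0$ for all non-negative $h\in X$.

\begin{proposition}\label{prop:comparison}
Let $\Omega$ have finite perimeter, $c>0$ and $f\in\Htr(\D)$. If $\Lo_cf\le0$ and $f_\Gamma\le0$ on $\Gamma_-$, then $f\le0$ in $\D$ and $f_\Gamma\le0$ on $\Gamma$.
\end{proposition}

\begin{proof}
Take a convex $\chi\in\No$ that vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. By \eqref{eq:renorm} with $\varphi=1$,
\[
 0\ge\la\Lo_cf,\chi'(f)\ra=\int_{\Gamma_+}\chi(f_\Gamma)\,d\mu+\int_\D\big[\chi''(f)A\nabla_vf\cdot\nabla_vf+cf\chi'(f)\big]\,dz .
\]
All the integrands are non-negative, so they vanish.
\end{proof}

\section{Well-posedness and density}\label{sec:wp}

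\subsection{The inflow problem}

\begin{proof}[Proof of Theorem \ref{th:inflow}]
We show that the bounded linear map
\[
 \Htr(\D)\to X'\times L^2(\Gamma_-),\qquad f\mapsto(\Lo_cf,f_-),
\]
is an isomorphism. By \eqref{eq:green} and \eqref{eq:poincare}, Lemma \ref{lem:energy} applies to every $f\in\Htr(\D)$, with $b=\|f_\Gamma\|_-$ and $P=P(d,\ell)$. Together with \eqref{eq:onesided}, this proves \eqref{eq:inflow}. In particular the map is injective and has closed range.

Let $(h,g)\in X\times L^2(\Gamma_-)$ annihilate the range. For $\varphi\in\Ct$ we then have $\la\Lo_c\varphi,h\ra+\int_{\Gamma_-}g\varphi\,d\mu=0$, that is,
\[
 a_c(\varphi,h)+\int_\D h\,T\varphi\,dz=\int_{\Gamma_-}(n_x\cdot v)g\varphi\,d\sigma .
\]
This says that $h\in\Htr(\D)$, with $Th=a_c(\cdot,h)$, $h_-=g$ and $h_+=0$. Green's formula gives $2a_c(h,h)=-\|g\|_-^2$. Hence $g=0$, $\nabla_vh=0$ and $ch=0$, and so $Th=0$. By \eqref{eq:poincare}, $h=0$. The range is therefore the whole space.
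\end{proof}

\begin{corollary}[Time-dependent problem]\label{cor:time}
Let $Q\subseteq\R^{1+d}$ be a bounded set of finite perimeter contained in $\{0\le x_1\le\ell\}$, with outer normal $(n_t,n_x)$. Replace $\Omega$, $T$ and $n_x\cdot v$ by $Q$, $\partial_t+v\cdot\nabla_x$ and $n_t+n_x\cdot v$, and let $A$ depend on $t$. Then Theorems \ref{th:green}, \ref{th:poincare} and \ref{th:inflow} remain true, and the inflow problem is well-posed for every $c\in\R$.
\end{corollary}

\begin{proof}
The proofs of the three theorems use only two properties of $T$. First, for fixed $v$ it is a constant vector field in the remaining variables, of at most linear growth in $v$. Second, $T\psi=-w$. Both persist, so the proofs apply with mollification in $(t,x)$. Multiplication by $e^{-\kappa t}$ changes $c$ into $c+\kappa$ by \ref{F:mult}, which removes the sign condition on $c$.
\end{proof}

For a cylinder $Q=(0,t_1)\times\Omega$, the datum $G$ consists of the initial value and the lateral inflow.

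\subsection{The reflection problems}

For $c=0$ we use the hypoelliptic Poincar\'e inequality of \cite[Theorem 1.3]{AAMN}, in the form given for both velocity spaces in \cite[Theorem 3.2]{Val}. If $\Omega$ is a Lipschitz domain and $f\in\Hyp(\D)$ has zero mean, then
\begin{equation}\label{eq:PW}
 \|f\|\le C(\Omega)\big(\|\nabla_vf\|+\|Tf\|_{X'}\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:refl}]
Let
\[
 W\coloneqq\{f\in\Htr(\D)\mid f_-=\Bo f_+\},\qquad W^*\coloneqq\{\varphi\in\Htr(\D)\mid\varphi_+=\Bo^*\varphi_-\}.
\]
For $f\in W$ and $\varphi\in W^*$ the boundary term in \eqref{eq:green} vanishes. So every $f\in W$ solves Problem \ref{prob:wall} with $S=\Lo_cf$. Since $\Bo$ is a contraction, \eqref{eq:green} also gives $\la Tf,f\ra\ge0$, that is,
\begin{equation}\label{eq:dissip}
 a_c(f,f)\le\la S,f\ra .
\end{equation}

\emph{Step 1.} Let $c>0$ and $0\le S\le cM$ for a constant $M$. Put $f^0=0$. By Theorem \ref{th:inflow} we can define $f^{j+1}\in\Htr(\D)$ through
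\[
 \Lo_cf^{j+1}=S,\qquad f^{j+1}_-=\Bo f^j_+ .
\]
Recall that $\Bo$ preserves positivity and $\Bo1=1$. By induction, Proposition \ref{prop:comparison} gives $0\le f^j\le f^{j+1}\le M$, both in $\D$ and for the traces. Hence $f^j_+$ converges in $L^2(\Gamma_+)$. By \eqref{eq:inflow}, $f^j$ converges in $\Htr(\D)$ to some $f\in W$ with $\Lo_cf=S$.

A general bounded $S$ is split into its positive and negative parts. This produces $f\in W$ with $\Lo_cf=S$ and with the bounds stated in (i). By \ref{F:sym}, for every $q\in L^\infty(\D)$ there is likewise $\varphi\in W^*$ with $\Lo_c^*\varphi=q$.

\emph{Step 2.} Let $c>0$. If $f$ solves the problem with $S=0$, then testing with the function $\varphi$ just found gives $\int_\D qf\,dz=0$. As $q$ is arbitrary, $f=0$. This proves uniqueness.

For $S\in X'$, take bounded $S_i\to S$ in $X'$, with solutions $f_i\in W$. Inequality \eqref{eq:dissip} for the differences shows that $f_i$ converges in $X$. The limit satisfies \eqref{eq:wall} and \eqref{eq:dissip}, and (i) follows.

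\emph{Step 3.} From now on $\Omega$ is Lipschitz and $c\ge0$. Since $C_c^1(\D)\subseteq W^*$, every solution $f$ belongs to $\Hyp(\D)$ and satisfies $\Lo_cf=S$. It is also the solution for damping $1$ and source $S+(1-c)f$. By Step 2 and the equation, it is therefore a limit in $\Hyp(\D)$ of elements of $W$. In particular $\la Tf,f\ra\ge0$.

Let $\Omega$ be connected. By \eqref{eq:PW} and Lemma \ref{lem:energy} with $b=0$, solutions with zero mean satisfy $\|f\|_\hyp\le C(\Omega,\Lambda)\|S\|_{X'}$, uniformly in $c\in[0,1]$. This gives the estimate and the uniqueness in (ii). If $\la S,1\ra=0$, the test function $1\in W^*$ shows that the solutions with $c\in(0,1]$ have zero mean. A subsequence converges weakly in $X$ as $c\to0$, and the limit is a solution with $c=0$ and zero mean.

\emph{Step 4.} Let $\Bo$ be specular reflection. The map $(x,v)\mapsto(x,R_xv)$ preserves $\mu$. By Step 3 and the continuity of $\tr$, the trace of a solution is invariant under this map.

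Conversely, let $f\in\Hyp(\D)$ have an invariant trace and satisfy $\Lo_cf=S$. Let $\tilde f$ be the solution for damping $1$ and source $\Lo_1f$, and put $h=f-\tilde f$. Then $\Lo_1h=0$, and $\tr h$ is invariant. The reflection changes the sign of $n_x\cdot v$, so Theorem \ref{th:trace}(i) gives $\la Th,\chi_k'(h)\ra=0$. By \eqref{eq:chik}, $\la Th,h\ra=0$. Hence $a_1(h,h)=0$ and $f=\tilde f$, which proves (iii).
\end{proof}

\subsection{Density of smooth functions}

\begin{proof}[Proof of Theorem \ref{th:density}]
We prove (i) and (ii) together, taking $K=\emptyset$ in case (i). The closure of $\Ct_K$ is contained in the closed subspace $Y$ of functions whose trace vanishes on $K\cap\Gamma$. Every continuous functional on $\Htr(\D)\subseteq X\times X'\times L^2(\Gamma)$ has the form
\[
 \lambda(f)=\la U,f\ra+\la Tf,h\ra-\int_\Gamma(n_x\cdot v)gf_\Gamma\,d\sigma,\qquad(U,h,g)\in X'\times X\times L^2(\Gamma).
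\]
Assume that $\lambda=0$ on $\Ct_K$. We claim that
\begin{equation}\label{eq:claim}
 h\in\Htr(\D),\qquad Th=U,\qquad h_\Gamma=g\ \text{ on }\Gamma\setminus K .
\end{equation}
Given the claim, \eqref{eq:green} yields $\lambda(f)=\int_{K\cap\Gamma}(n_x\cdot v)(h_\Gamma-g)f_\Gamma\,d\sigma$. This vanishes for $f\in Y$, so the Hahn--Banach theorem concludes the proof.

If $K=\emptyset$, the claim is just \eqref{eq:weaktrace}, because smooth test functions approximate those of $\Ct$ in $C^1$. In case (ii), test functions supported in $\D$ show that $h\in\Hyp(\D)$ and $Th=U$. Fix $\zeta\in\Ct_K$. The identities $\lambda(\zeta\varphi)=0$, for smooth $\varphi$, say that $\zeta h\in\Htr(\D)$ with trace $\zeta g$. On the other hand $\tr(\zeta h)=\zeta\tr h$, by Lemma \ref{lem:smooth} and continuity. Hence $\tr h=g$ on $\Gamma\setminus K$. This set contains almost all of $\Gamma_+$, so $\tr h\in L^2(\Gamma_+)$. Theorem \ref{th:trace}(iii) now gives \eqref{eq:claim}.

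We turn to (iii), and put $E=\overline{\Gamma_-}\cap\Gamma_+$. A continuous function that vanishes on $\Gamma_-$ also vanishes on $E$. By \eqref{eq:onesided}, it follows that $\Hz(\D)\subseteq\Htp(\D)$ and that elements of $\Hz(\D)$ have zero trace on $E$. If $\mu(E)=0$, then (ii) with $K=\overline{\Gamma_-}$ gives the opposite inclusion.

Suppose conversely that the two spaces coincide. By Theorem \ref{th:inflow} and \ref{F:sym}, there is $h\in\Htr(\D)$ with $\Lo_1^*h=0$ and $h_+=\mathbf 1_E$. Let $f\in\Htp(\D)$ solve $\Lo_1f=h$. By \eqref{eq:green},
\[
 \|h\|^2=\la\Lo_1f,h\ra-\la\Lo_1^*h,f\ra=\int_Ef_\Gamma\,d\mu=0 .
\]
So $h=0$. Its trace is then zero, which means that $\mu(E)=0$.
\end{proof}

\section{Arbitrary open sets}\label{sec:open}

Let $\Omega$ be a bounded open set. Choose smooth open sets $\Omega_j\Subset\Omega_{j+1}$ with union $\Omega$, for example regular sublevel sets of a smooth exhaustion function. Put $\D_j=\Omega_j\times V$. The spaces $X$ and $X'$ involve no derivative in $x$, so restriction to $\D_j$ and extension by zero from $\D_j$ are contractions.

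\begin{proof}[Proof of Theorem \ref{th:open}]
\emph{Step 1: construction of a right inverse of $\Lo_1$.} For $S\in X'$, let $f_j\in\Htp(\D_j)$ solve $\Lo_1f_j=S$ in $\D_j$. Extend $f_j$ by zero. Let $U_j\in X'$ be the extension by zero of $Tf_j$, the derivative being computed in $\D_j$. By \eqref{eq:green} we have $a_1(f_j,f_j)\le\la S,f_j\ra$, and hence
\begin{equation}\label{eq:unif}
 \|f_j\|_X\le\Lambda\|S\|_{X'} .
\end{equation}

Suppose that $0\le S\le M$. Then $0\le f_j\le M$ by Proposition \ref{prop:comparison}. By Theorem \ref{th:trace}(ii) and (iii), the restriction of $f_{j+1}$ to $\D_j$ lies in $\Htr(\D_j)$ and has a non-negative trace. A second comparison gives $f_j\le f_{j+1}$. Thus $f_j$ converges in $L^2(\D)$.

Such sources span a dense subspace of $X'$. By linearity and \eqref{eq:unif}, for every $S\in X'$ there is $f\eqqcolon\Go S$ such that
\[
 f_j\to f\ \text{ in }L^2(\D),\qquad f_j\rightharpoonup f\ \text{ in }X .
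\]
It follows that $U_j=\mathbf 1_{\Omega_j}S-a_1(f_j,\cdot)$ converges weakly in $X'$ to $S-a_1(f,\cdot)$. Testing with $C_c^1(\D)$ identifies this limit as $Tf$. Therefore $U_j\rightharpoonup Tf$, the map $\Go\colon X'\to\Hyp(\D)$ is bounded and linear, and $\Lo_1\Go S=S$.

\emph{Step 2: $\Go$ takes values in $\Habs(\D)$.} Let $\chi$ and $\varphi$ be as in Definition \ref{def:abs}, and note that $\chi(0)=\chi'(0)=0$. Apply Lemma \ref{lem:sign}(i) in $\D_j$ and substitute the equation for $Tf_j$. This gives
\begin{multline}\label{eq:kato}
 \int_\D\chi''(f_j)\varphi\,A\nabla_vf_j\cdot\nabla_vf_j\,dz\\
 \le\la S,\chi'(f_j)\varphi\ra+\la T\varphi,\chi(f_j)\ra-\int_\D\chi'(f_j)\big[A\nabla_vf_j\cdot\nabla_v\varphi+f_j\varphi\big]\,dz .
\end{multline}
Pass to a subsequence along which $f_j\to f$ almost everywhere. The sequences $\chi'(f_j)\varphi$ and $\chi(f_j)$ are bounded in $X$ and converge in $L^2(\D)$, so they converge weakly in $X$. Also $\chi'(f_j)\nabla_v\varphi\to\chi'(f)\nabla_v\varphi$ strongly in $L^2(\D)$. Hence the right-hand side of \eqref{eq:kato} converges to the same expression with $f$ in place of $f_j$.

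On the left, $(\chi''(f_j)\varphi)^{1/2}$ converges boundedly and almost everywhere, so
\[
 (\chi''(f_j)\varphi)^{1/2}\nabla_vf_j\rightharpoonup(\chi''(f)\varphi)^{1/2}\nabla_vf\quad\text{in }L^2(\D).
\]
The non-negative quadratic form $\xi\mapsto\int_\D A\xi\cdot\xi\,dz$ is weakly lower semicontinuous. Thus \eqref{eq:kato} holds for $f$. Since $\Lo_1f=S$, this is the inequality $J_\chi(f,\varphi)\ge0$.

\emph{Step 3: $\Lo_1$ is injective on the set $\Habs(\D)$.} Fix a non-negative $q\in L^\infty(\D)$ and apply Step 1 to $\Lo_1^*$. We obtain uniformly bounded non-negative functions $\varphi_j\in\Htr(\D_j)$ with zero outflow trace, and a bounded non-negative $\varphi\in\Hyp(\D)$ with $\Lo_1^*\varphi=q$. The extensions by zero of $\varphi_j$ and of $T\varphi_j$ converge weakly to $\varphi$ in $X$ and to $T\varphi$ in $X'$.

Let $f\in\Habs(\D)$, and consider the linear functional $I(\chi)\coloneqq J_\chi(f,\varphi)$ on $\No$. If $\chi\ge0$, Lemma \ref{lem:sign}(ii) gives $J_\chi(f,\varphi_j)\le0$ in $\D_j$. By \ref{F:comp} we may pass to the limit, and so
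\begin{equation}\label{eq:negative}
 I(\chi)\le0\qquad\text{for every non-negative }\chi\in\No .
\end{equation}
This has two consequences. First, applying \eqref{eq:negative} to $\|r\|_{L^\infty}\pm r$ shows that
\[
 |I(r)|\le|I(1)|\,\|r\|_{L^\infty}\qquad\text{for every bounded }r\in\No .
\]
Second, by Definition \ref{def:abs}, $I(\chi)=0$ whenever $\chi$ is convex and non-negative with $\chi(0)=0$.

Given $\eps>0$, choose $\chi$ of the latter type with $|\chi(t)-\max\{t,0\}|\le\eps$ on $\R$. The function $r(t)=t-\chi(t)+\chi(-t)$ is bounded by $2\eps$, and $I(r)=I(\mathrm{id})$. Letting $\eps\to0$ gives $I(\mathrm{id})=0$, that is, $\la Tf,\varphi\ra+\la T\varphi,f\ra=0$. Consequently
\[
 \int_\D qf\,dz=\la\Lo_1^*\varphi,f\ra=\la\Lo_1f,\varphi\ra .
\]
Here $q$ is arbitrary and $\varphi$ does not depend on $f$. So $\Lo_1f$ determines $f$.

\emph{Step 4: structure of the space.} By Steps 1--3, a function $f\in\Hyp(\D)$ belongs to $\Habs(\D)$ if and only if $f=\Go\Lo_1f$. Hence $\Habs(\D)$ is a closed linear subspace, and $\Lo_1$ maps it isomorphically onto $X'$.

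If $\Omega$ is Lipschitz, then $\Htp(\D)\subseteq\Habs(\D)$ by Lemma \ref{lem:sign}(i). By Theorem \ref{th:inflow}, $\Lo_1$ already maps the smaller space onto $X'$. The two spaces are therefore equal.

\emph{Step 5: all $c\ge0$.} Let $f\in\Habs(\D)$. In Definition \ref{def:abs} we use the convex functions
\[
 \tilde\chi_k(t)=2k^2\big(\sqrt{1+t^2/k^2}-1\big).
\]
They increase to $t^2$ and satisfy \eqref{eq:chik}, for the same reasons as $\chi_k$. Taking $\varphi=1$ and letting $k\to\infty$ gives $\la Tf,f\ra\ge0$. Taking $\varphi=\psi$ from \eqref{eq:psi} gives \eqref{eq:weighted} with $b=0$. The rest of the proof of Theorem \ref{th:poincare} uses nothing else, so
\[
 \|f\|_X\le C(d)\big(\|\nabla_vf\|+\ell\|Tf\|_{X'}\big).
\]
By Lemma \ref{lem:energy},
\[
 \|f\|_\hyp\le C(d,\Lambda,\bar c,\ell)\|\Lo_cf\|_{X'},\qquad f\in\Habs(\D),\quad0\le c\le\bar c .
\]
The method of continuity, starting from $c=1$, shows that $\Lo_c\colon\Habs(\D)\to X'$ is an isomorphism for every $c\ge0$. The unique solution of Problem \ref{prob:open} is $f=F+\Lo_c^{-1}(S-\Lo_cF)$, and it satisfies the stated estimate.
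\end{proof}

\begin{remark}
On an open set of finite perimeter that is not Lipschitz, Problems \ref{prob:in} and \ref{prob:open} may describe different situations. Take a ball from which an equatorial hyperplane has been removed. Problem \ref{prob:in} does not see the cut, which has zero volume. Problem \ref{prob:open} prescribes the inflow on both of its sides.
\end{remark}

\appendix

\section{Specular reflection with \texorpdfstring{$C^1$}{C1} test functions}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Identify $\R^2$ with $\mathbb C$. Let $(t_j)_{j\ge1}$ be distinct and dense in $[0,\pi)$, and set
\[
 r(t)\coloneqq2+\sum_{j\ge1}2^{-j}|\sin(t-t_j)|\sin(t-t_j),\qquad\Omega\coloneqq\{\varrho e^{it}\mid0\le\varrho<r(t)\}.
\]
The function $r$ is $2\pi$-periodic and takes values in $[1,3]$. Its derivative $r'(t)=\sum_j2^{1-j}|\sin(t-t_j)|\cos(t-t_j)$ is Lipschitz, so $\Omega$ is a $C^{1,1}$ domain. By dominated convergence, the one-sided derivatives of $r'$ can be computed term by term. They differ at every point of $t_j+\pi\mathbb Z$. The tangent to $\partial\Omega$ at $x(t)=r(t)e^{it}$ has angle
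\[
 \vartheta(t)=t+\frac\pi2-\arctan\frac{r'(t)}{r(t)} .
\]
Hence $\vartheta$ is continuous, but it is $C^1$ on no interval.

Let $\varphi\in\Ct$ satisfy $\varphi(x,v)=\varphi(x,R_xv)$ on $\Gamma$. Fix $s>0$, with $s=1$ if $V=\mathbb S^1$. The function $\Phi(t,\alpha)\coloneqq\varphi(x(t),se^{i\alpha})$ is $C^1$, and
\[
 \Phi(t,2\vartheta(t)-\alpha)=\Phi(t,\alpha)\qquad\text{for all }t,\alpha .
\]
Suppose that $\partial_\alpha\Phi(t_0,\alpha_0)\ne0$ at some point, and fix $\alpha=2\vartheta(t_0)-\alpha_0$. The continuous function $y(t)=2\vartheta(t)-\alpha$ solves $\Phi(t,y)=\Phi(t,\alpha)$ with $y(t_0)=\alpha_0$. By the implicit function theorem it is $C^1$ near $t_0$, which is a contradiction. So $\partial_\alpha\Phi\equiv0$. Thus $\varphi$ is radial in $v$ on $\Gamma$, and in particular even in $v$ there.

Now let $f_0(x,v)=v_1v_2$. By \eqref{eq:GG}, $f_0\in\Htr(\D)$, with $Tf_0=0$ and trace $v_1v_2$. For every $\varphi$ as above, $(n_x\cdot v)f_0\varphi$ is odd in $v$ on $\Gamma$, so its integral vanishes. Hence $f_0$ satisfies \eqref{eq:wall} for all these $\varphi$, with $S=\Lo_cf_0$.

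The specular solution $f_1$ given by Theorem \ref{th:refl}(i) for the same source satisfies the same identities, and its trace is invariant under reflection by Theorem \ref{th:refl}(iii). The trace $\frac12s^2\sin2\alpha$ of $f_0$ is invariant only at those boundary points where $4\vartheta(t)\in\pi+2\pi\mathbb Z$. This fails on a non-empty open set of $t$. Therefore $f=f_1-f_0$ is non-zero, and it has the required property.
\end{proof}

\end{document}
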